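\documentclass[twoside,reqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\divop}{div}
\DeclareMathOperator{\Real}{Re}
\newcommand{\T}{\mathbb T^2}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\partial}

\begin{document}

\title[Non-uniqueness for forced SQG from an unstable shear]{Non-uniqueness for the forced SQG equation from a single unstable shear}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the non-uniqueness theorem of Bulut, Huynh, and Palasek for the forced inviscid surface quasi-geostrophic equation on the torus. Convex integration is replaced by one linear problem for the shear $\cos 2x_1$. The same argument gives solutions with $|\nabla|^{-1}\theta\in C_tC_x^\alpha$ for every $\alpha<2$.
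\end{abstract}

\maketitle

\section{Introduction}

We study the forced surface quasi-geostrophic (SQG) equation
\begin{equation}\label{sqg}
\dd_t\theta+B(\theta,\theta)=f,\qquad B(g,h)\coloneqq\nabla^\perp\Lambda^{-1}g\cdot\nabla h,
\end{equation}
for a mean-zero scalar $\theta$ on $[0,\infty)\times\T$. Here $\T=(\mathbb R/2\pi\Z)^2$, $\nabla^\perp=(-\dd_2,\dd_1)$, and $\Lambda=(-\Delta)^{1/2}$. The equation comes from geophysics, and its analogy with the three-dimensional Euler equations was brought out in \cite{CMT}. Our concern is whether the initial datum and the force determine the solution. The relevant earlier results fall into two groups.

\begin{enumerate}
\item[(i)] Without forcing, Buckmaster, Shkoller, and Vicol \cite{BSV} constructed non-unique weak solutions by convex integration. The Onsager regularity $\Lambda^{-1}\theta\in C_tC_x^{1-}$ was later reached by Dai, Giri, and Radu \cite{DGR} and by Isett and Looi \cite{IL}.

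\item[(ii)] With forcing, that regularity had already been reached by Bulut, Huynh, and Palasek \cite{BHP} and by Dai and Peng \cite{DP}, again by convex integration. On the plane, Castro, Faraco, Mengual, and Solera \cite{CFMS} obtained non-uniqueness with $\Lambda^{-1}\theta\in L^\infty_tC_x^{2-}$ by extending Vishik's method of self-similar unstable vortices \cite{V}. The dissipative case is treated in \cite{MenSol}.
\end{enumerate}

Following \cite{BSV,BHP}, we state the result for the momentum formulation
\begin{equation}\label{momentum}
\left\{\begin{aligned}
\dd_tv+\Lambda v\cdot\nabla v-(\nabla v)^T\cdot\Lambda v+\nabla p&=\divop F,\\
\divop v&=0,
\end{aligned}\right.
\end{equation}
which is related to \eqref{sqg} by $\theta=-\nabla^\perp\cdot v$ and $f=-\nabla^\perp\cdot\divop F$.

\begin{thm}[Non-uniqueness for forced SQG]\label{main}
There are distinct vector fields $u,v$ and a symmetric matrix field $F$ on $[0,\infty)\times\T$ such that $(u,F)$ and $(v,F)$ both solve \eqref{momentum}, $u(0,\cdot)=v(0,\cdot)=0$, and
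\[
u,v\in C^1_tC_x^\alpha,\qquad F\in C_tC_x^{1+\alpha}\qquad\text{for every }\alpha\in(0,2).
\]
\end{thm}

This contains \cite[Theorem 1]{BHP}, which asserts non-uniqueness with $u,v,F\in C_tC_x^\alpha$ for any given $\alpha\in(0,1)$. For our solutions every term of \eqref{momentum} is continuous up to $t=0$, and the equation holds pointwise.

The proof starts from Golovkin's trick \cite{G}, which was revived by Dolce and Mescolini \cite{DM} and applied to SQG in \cite{CFMS,MenSol}. The same sum and difference variables are used in \cite{DP}. The two functions $\Theta\pm\eta$ solve \eqref{sqg} with the common force
\begin{equation}\label{force}
f=\dd_t\Theta+B(\Theta,\Theta)+B(\eta,\eta)
\end{equation}
as soon as
\begin{equation}\label{linear}
\dd_t\eta+B(\Theta,\eta)+B(\eta,\Theta)=0.
\end{equation}
We therefore need a background $\Theta$ for which the linear equation \eqref{linear} has a nonzero solution starting from zero.

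At each time, our $\Theta$ is a single plane wave: a rotated and rescaled copy of the unstable shear $\cos 2x_1$. Let $D$ be the operator that multiplies frequencies by the Gaussian integer $1+2i$. We find a profile $w$ such that the flow linearized at the shear carries $Dw$ to a large multiple of $w$. One stage of this flow thus amplifies the perturbation and enlarges its length scale by $\sqrt5$, and reproduces its shape exactly. Infinitely many rescaled stages, accumulating at $t=0$, give the required $\eta$.

The closest precedent for this arrangement is the work of Filonov and Khodunov \cite{FK} on a dyadic model, which combines Golovkin's trick with a sequence of rescaled amplifying stages. Making the instability strong enough to dominate the rescaling is an idea from \cite{V}. Cascades of instabilities also appear in recent constructions for unforced equations \cite{Choi,HQSZ}. The instability of sinusoidal shears goes back to Meshalkin and Sinai \cite{MesSin}, and for SQG to Friedlander and Shvydkoy \cite{FS}. We control the remaining modes by Arnold's energy--Casimir form \cite{AK}, using a standard argument for conserved forms of finite negative index (see \cite{LZ} for the general theory). Our contribution is to choose a frequency set and a dilation for which these ideas give an exact construction on $\T$. No result from the works above is used in the proof.

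\begin{remark}
The tools we quote are the spectral theorem for a bounded operator, the contraction principle, and the Sobolev embedding and product inequalities. Unlike in \cite{BHP,DP}, there are no error terms to correct, and hence no Reynolds stress, oscillation estimates, or parameter inequalities. Even with Golovkin's trick, the argument of \cite{CFMS} on $\mathbb R^2$ must construct a piecewise constant unstable vortex, regularize it, and show that the instability persists in similarity variables. Those steps are replaced here by Section~\ref{sec:prop}. On the other hand, we obtain only two solutions, while the full argument of \cite{CFMS} gives uncountably many.
\end{remark}

\begin{remark}
The range of $\alpha$ is optimal up to the endpoint. For two solutions in $C_tC_x^\alpha$ with $\alpha>2$ and the same force, the corresponding scalars satisfy $\frac{d}{dt}\|\theta_1-\theta_2\|_{L^2}^2\le2\|\nabla\theta_2\|_{L^\infty}\|\theta_1-\theta_2\|_{L^2}^2$, which gives uniqueness.
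\end{remark}

\subsection*{Outline of the paper}
Section~\ref{sec:prelim} fixes notation, states the amplification result (Proposition~\ref{amplify}), and deduces Theorem~\ref{main} from it. Section~\ref{sec:prop} proves the proposition.

\section{Notation and Preliminaries}\label{sec:prelim}

Write $e_k(x)=e^{ik\cdot x}$. The $L^2$ inner product $\langle\cdot,\cdot\rangle$ is linear in its first argument and normalized so that the $e_k$ are orthonormal. We set $\hat g(k)=\langle g,e_k\rangle$ and, for mean-zero $g$, $\|g\|_{H^m}=\|\Lambda^mg\|_{L^2}$. Constants implicit in $\lesssim$ may depend on regularity exponents, but never on time or on the indices $n$ and $j$ below.

Let
\[
\Gamma\coloneqq2\Z\times(1+4\Z),
\]
and let $X^m$ be the space of complex-valued $H^m$ functions with frequencies in $\Gamma$. Since $\Gamma\cap(-\Gamma)=\emptyset$, a nonzero element of $X^m$ has nonzero real part.

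The shear $S\coloneqq\cos2x_1$ has velocity $(0,-\sin2x_1)$ and satisfies $B(S,S)=0$. The linearized operator at $S$ is
\begin{equation}\label{L}
Lg\coloneqq-B(S,g)-B(g,S)=\sin(2x_1)\,\dd_2Mg,\qquad M\coloneqq1-2\Lambda^{-1}.
\end{equation}
Equivalently,
\begin{equation}\label{Lfourier}
Le_k=\frac{k_2}2\Big(1-\frac2{|k|}\Big)\big(e_{k+(2,0)}-e_{k-(2,0)}\big),
\end{equation}
so $L$ is bounded from $X^{m+1}$ to $X^m$.

Define the dilation $D$ by
\[
Dg(x)\coloneqq g(x_1+2x_2,\,x_2-2x_1),\qquad\text{so that}\qquad De_k=e_{(k_1-2k_2,\,2k_1+k_2)}.
\]
This map on frequencies sends $\Gamma$ into $\Gamma$, so $D$ maps $X^m$ into itself. The change of variables is $\sqrt5$ times a rotation, and therefore
\begin{equation}\label{scaling}
\|Dg\|_{H^m}=5^{m/2}\|g\|_{H^m},\qquad B(Dg,Dh)=\sqrt5\,DB(g,h).
\end{equation}

\subsection{The cascade and the proof of Theorem~\ref{main}}

The following proposition describes one stage of the construction.

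\begin{prop}[Amplification]\label{amplify}
There exist $\tau>0$, $\kappa\in\mathbb C$ with $|\kappa|\ge25$, a nonzero $w\in X^3$, and $W\in C([0,\tau];X^3)\cap C^1([0,\tau];X^2)$ such that
\[
\dd_sW=LW,\qquad W(0)=Dw,\qquad W(\tau)=\kappa w.
\]
\end{prop}

We first show how it implies the theorem.

\begin{proof}[Proof of Theorem~\ref{main}]
Fix a smooth $\chi:\mathbb R\to[0,\tau]$ equal to $0$ on $(-\infty,\frac13]$ and to $\tau$ on $[\frac23,\infty)$. Let $I_0=[1,\infty)$ and $I_n=[\frac1{n+1},\frac1n]$ for $n\ge1$. For $t\in I_n$, put $s_n(t)=\chi(n+1-1/t)$ and
\[
\Theta(t)\coloneqq5^{-n/2}s_n'(t)\,D^nS,\qquad
\eta(t)\coloneqq\Real\big(\kappa^{-n}D^nW(s_n(t))\big).
\]
Near the common endpoint of $I_n$ and $I_{n+1}$, both definitions give $\Theta=0$ and $\eta=\Real(\kappa^{-n}D^{n+1}w)$, so the pieces fit together. For $t\ge3$ we have $\Theta=0$ and $\eta=\Real(\kappa w)\ne0$. By \eqref{L} and \eqref{scaling},
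\[
B(\Theta,\eta)+B(\eta,\Theta)=-s_n'\Real\big(\kappa^{-n}D^nLW(s_n)\big)=-\dd_t\eta\qquad\text{on }I_n.
\]
This is \eqref{linear}. Hence, for $t>0$, both $\Theta+\eta$ and $\Theta-\eta$ solve \eqref{sqg} with the force \eqref{force}. Here that force is $f=\dd_t\Theta+B(\eta,\eta)$, and it has mean zero.

With $K\coloneqq\nabla^\perp\Lambda^{-2}$, define
\[
u\coloneqq K(\Theta+\eta),\qquad v\coloneqq K(\Theta-\eta),\qquad
F\coloneqq-\Lambda^{-2}\big(\nabla Kf+(\nabla Kf)^T\big),
\]
and let all fields be zero at $t=0$. Then $u$ and $v$ are distinct and divergence-free, and $\divop F=Kf$.

We next check regularity, which is in question only at $t=0$. On $I_n$ we have $|s_n'|+|s_n''|\lesssim(n+1)^4$, and $D^nS$ is a plane wave of amplitude $1$ and frequency $2\cdot5^{n/2}$. Using also \eqref{scaling} and $|\kappa|\ge25$, we find for $t\in I_n$ and $0<\alpha<2$ that
\begin{align*}
\|K\Theta\|_{C^\alpha}+\|K\dd_t\Theta\|_{C^\alpha}+\|\Lambda^{-2}\nabla K\dd_t\Theta\|_{C^{1+\alpha}}&\lesssim(n+1)^4\,5^{(\alpha-2)n/2},\\
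\|\Theta\|_{L^\infty}+\|\nabla\Lambda^{-1}\Theta\|_{L^\infty}+\|\eta\|_{H^3}+\|\dd_t\eta\|_{H^2}&\lesssim(n+1)^4\,5^{-n/2}.
\end{align*}
Both right sides tend to zero as $n\to\infty$. Moreover $\|B(\eta,\eta)\|_{H^2}\lesssim\|\eta\|_{H^3}^2$. The multiplier $K$ has order $-1$, and $f\mapsto F$ has order $-2$. The embeddings $H^3\subset C^\alpha$ and $H^4\subset C^{1+\alpha}$ now give $u,v\in C^1_tC^\alpha_x$ and $F\in C_tC_x^{1+\alpha}$ on $[0,\infty)$, with $\dd_tu=\dd_tv=0$ at $t=0$.

Finally, let $\theta=\Theta\pm\eta$ and $V=K\theta$. Then $\nabla^\perp\cdot V=-\theta$ and
\[
\Lambda V\cdot\nabla V-(\nabla V)^T\cdot\Lambda V=(\nabla^\perp\cdot V)(\Lambda V)^\perp=\theta\,\nabla\Lambda^{-1}\theta.
\]
The field $Z\coloneqq\dd_tV+\theta\nabla\Lambda^{-1}\theta-\divop F$ is continuous on $[0,\infty)\times\T$ and vanishes at $t=0$. It has mean zero because $\nabla\Lambda^{-1}$ is skew-adjoint. For $t>0$,
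\[
-\nabla^\perp\cdot Z=\dd_t\theta+B(\theta,\theta)-f=0.
\]
Thus $Z=-\nabla p$ for a periodic function $p$, which is \eqref{momentum}.
\end{proof}

\section{Proof of Proposition~\ref{amplify}}\label{sec:prop}

We show that for large $\tau$ the operator $e^{\tau L}D$ is, after normalization, close to a rank-one operator with a nonzero eigenvalue.

For $j\in1+4\Z$, the \emph{row} $X_j^m$ consists of the elements of $X^m$ whose frequencies have $k_2=j$. By \eqref{Lfourier}, $L$ is a bounded operator on each row, so $e^{sL}$ is defined there by its power series.

The useful feature of $\Gamma$ is that the symbol of $M$ is negative at only one of its points. It equals $-1$ at $(0,1)$. Elsewhere on $\Gamma$ it lies in $[d,1)$, where $d\coloneqq1-2/\sqrt5>0$ is its value at $(\pm2,1)$. Hence
\[
(g,h)\coloneqq\langle|M|g,h\rangle
\]
is an inner product on $X^0$ whose norm is equivalent to the $L^2$ norm. Put $e_*\coloneqq e_{(0,1)}$ and write $g=g_*e_*+g'$ with $g_*\coloneqq\hat g(0,1)$. Consider the Hermitian form
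\begin{equation}\label{Q}
Q(g,h)\coloneqq\langle Mg,h\rangle=(g',h')-g_*\overline{h_*}.
\end{equation}
Different rows are $Q$-orthogonal. Since $\sin(2x_1)\dd_2$ is skew-adjoint, \eqref{L} gives $Q(Lg,h)+Q(g,Lh)=0$ on each row, and so
\begin{equation}\label{conserved}
Q(e^{sL}g,e^{sL}h)=Q(g,h).
\end{equation}

\subsection{The unstable mode}

\begin{lem}\label{mode}
There exist $\sigma>0$ and a smooth $\phi\in X_1^0$ such that
\[
L\phi=\sigma\phi,\qquad\hat\phi(0,1)=1,\qquad\hat\phi(2,1)=-\sigma/d.
\]
\end{lem}

\begin{proof}
On $X_1^0$ we have $Lg=A(g-2g_*e_*)$, where $A\coloneqq i\sin(2x_1)|M|$. The operator $A$ is bounded, injective, and skew-adjoint for $(\cdot,\cdot)$. For $\sigma>0$ let $r_\sigma\coloneqq\sigma(\sigma-A)^{-1}e_*$. By the spectral theorem,
\[
(r_\sigma)_*=(r_\sigma,e_*)=\int_{\mathbb R}\frac{\sigma}{\sigma-i\lambda}\,d\nu(\lambda)
\]
for a probability measure $\nu$, and $\nu(\{0\})=0$ by injectivity. This quantity is real, because $A$ has a real matrix in the basis $(e_k)$. By dominated convergence it is continuous in $\sigma$, tends to $0$ as $\sigma\to0$, and tends to $1$ as $\sigma\to\infty$. Choose $\sigma$ so that it equals $\frac12$, and set $\phi\coloneqq2(e_*-r_\sigma)$. Then $\phi_*=1$ and
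\[
L\phi=-2Ar_\sigma=2\sigma(e_*-r_\sigma)=\sigma\phi.
\]
This equation can be written as $(\sigma-i\sin2x_1)\phi=-2i\sin(2x_1)\Lambda^{-1}\phi$. Thus $\phi\in H^m$ implies $\phi\in H^{m+1}$, and $\phi$ is smooth.

The reflection $x_1\mapsto\frac\pi2-x_1$ commutes with $A$ and fixes $e_*$, so it fixes $\phi$. Therefore $\hat\phi(-2,1)=-\hat\phi(2,1)$. By \eqref{Lfourier}, the coefficient of $e_*$ in $L\phi=\sigma\phi$ gives
\[
\sigma=\tfrac d2\big(\hat\phi(-2,1)-\hat\phi(2,1)\big)=-d\,\hat\phi(2,1).\qedhere
\]
\end{proof}

The reflection $x_1\mapsto-x_1$ anticommutes with $L$. Hence $\psi(x)\coloneqq\phi(-x_1,x_2)$ satisfies $L\psi=-\sigma\psi$ and $\psi_*=1$. By \eqref{conserved}, $Q(\phi,\phi)=Q(\psi,\psi)=0$. In view of \eqref{Q}, this says that $\phi'$ and $\psi'$ are unit vectors for $(\cdot,\cdot)$. They are distinct because $\phi\ne\psi$. Consequently, with $z\coloneqq\frac12(\phi'+\psi')$,
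\begin{equation}\label{strict}
(z,z)<1\qquad\text{and}\qquad Q(\phi,\psi)=(\phi',\psi')-1\ne0.
\end{equation}
We may therefore define the bounded linear functional
\[
\ell(g)\coloneqq Q(g,\psi)/Q(\phi,\psi).
\]

\subsection{The remaining modes}

\begin{lem}\label{splitting}
For each integer $m\ge0$, the operators $e^{sL}$, $s\ge0$, extend to a strongly continuous semigroup on $X^m$, and
\begin{equation}\label{split}
\big\|e^{sL}g-e^{\sigma s}\ell(g)\phi\big\|_{H^m}\lesssim(1+s)^m\|g\|_{H^m}.
\end{equation}
\end{lem}

\begin{proof}
We claim that if $h\in X_j^m$ is $Q$-orthogonal to $\phi$ and $\psi$, then
\begin{equation}\label{poly}
\|e^{sL}h\|_{H^m}\lesssim(1+s)^m\|h\|_{H^m},
\end{equation}
uniformly in $j$. For such $h$, \eqref{Q} gives $h_*=(h',z)$. By the Cauchy--Schwarz inequality and \eqref{strict},
\[
\|h\|_{L^2}^2\ge Q(h,h)\ge\big(1-(z,z)\big)(h',h')\gtrsim\|h\|_{L^2}^2.
\]
By \eqref{conserved}, the flow preserves $Q(h,h)$ and both orthogonality conditions. This proves \eqref{poly} for $m=0$.

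For $m\ge1$, the function $h(s)=e^{sL}h$ solves $\dd_sh=ij\sin(2x_1)(h-2\Lambda^{-1}h)$. The Leibniz rule and induction on $m$ give
\[
\big\|(\dd_s-ij\sin2x_1)\,\dd_1^mh(s)\big\|_{L^2}\lesssim|j|\,\|h(s)\|_{H^{m-1}}\lesssim(1+s)^{m-1}\|h(0)\|_{H^m},
\]
where we used $|j|\le|k|$ on the row. Multiplication by $ij\sin2x_1$ is skew-adjoint, so integrating in $s$ yields $\|\dd_1^mh(s)\|_{L^2}\lesssim(1+s)^m\|h(0)\|_{H^m}$. Also $\|\dd_2^mh(s)\|_{L^2}=|j|^m\|h(s)\|_{L^2}\lesssim\|h(0)\|_{H^m}$. This proves \eqref{poly}.

Now let $g\in X^m$ have finitely many nonzero rows, and write
\[
g=\ell(g)\phi+c\,\psi+h,\qquad c\coloneqq Q(g,\phi)/Q(\psi,\phi).
\]
Then $|c|+\|h\|_{H^m}\lesssim\|g\|_{H^m}$, and every row of $h$ is $Q$-orthogonal to $\phi$ and $\psi$. Summing the squares of \eqref{poly} over the rows and using $e^{sL}\psi=e^{-\sigma s}\psi$, we obtain \eqref{split}. Such $g$ are dense and the bound is locally uniform in $s$, so the extension to $X^m$ and its strong continuity follow.
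\end{proof}

\subsection{The self-reproducing profile}

Let $\mu(g)\coloneqq\ell(Dg)$. We first check that $\mu(\phi)\ne0$, so that the unstable mode at one scale excites the unstable mode at the next. The dilation sends the frequency $(k_1,1)$ to $(k_1-2,2k_1+1)$, which lies in the row of $\psi$ only if $k_1=0$. Hence only the frequency $(-2,1)$ contributes to $Q(D\phi,\psi)$. Since $\hat\psi(-2,1)=\hat\phi(2,1)$, Lemma~\ref{mode} gives
\[
Q(D\phi,\psi)=d\,\hat\phi(0,1)\,\overline{\hat\phi(2,1)}=-\sigma\ne0.
\]

By Lemma~\ref{splitting} and \eqref{scaling}, on $X^3$ we can write
\[
e^{-\sigma\tau}e^{\tau L}Dg=\mu(g)\phi+E_\tau g,\qquad\|E_\tau\|_{X^3\to X^3}\lesssim(1+\tau)^3e^{-\sigma\tau}.
\]
Fix a closed ball in $X^3$, centered at $\phi$ and of positive radius, on which $|\mu|\ge\frac12|\mu(\phi)|$. On this ball $g\mapsto g/\mu(g)$ is bounded and Lipschitz. For all large $\tau$, the map
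\[
g\mapsto\phi+E_\tau\big(g/\mu(g)\big)
\]
is therefore a contraction of the ball into itself. Its fixed point $w$ is nonzero, since $\mu(w)\neq0$, and satisfies $\mu(w)w=\mu(w)\phi+E_\tau w$. In other words,
\[
e^{\tau L}Dw=\kappa w,\qquad\kappa\coloneqq e^{\sigma\tau}\mu(w).
\]
Since $|\kappa|\ge\frac12e^{\sigma\tau}|\mu(\phi)|$, we can fix $\tau$ so large that $|\kappa|\ge25$.

Set $W(s)\coloneqq e^{sL}Dw$. By Lemma~\ref{splitting}, $W$ is continuous in $X^3$, so $LW$ is continuous in $X^2$. The identity $W(s)=W(0)+\int_0^sLW(r)\,dr$ holds in each row, and hence in $X^2$. Thus $W\in C^1([0,\tau];X^2)$ and $\dd_sW=LW$, which proves Proposition~\ref{amplify}.\qed

\begin{thebibliography}{99}

\bibitem{AK} V.~I. Arnold and B.~A. Khesin, \emph{Topological Methods in Hydrodynamics}, Springer, 1998.

\bibitem{BSV} T.~Buckmaster, S.~Shkoller, and V.~Vicol, \emph{Nonuniqueness of weak solutions to the SQG equation}, Comm. Pure Appl. Math. \textbf{72} (2019), 1809--1874.

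\bibitem{BHP} A.~Bulut, M.~K. Huynh, and S.~Palasek, \emph{Non-uniqueness up to the Onsager threshold for the forced SQG equation}, arXiv:2310.12947.

\bibitem{CFMS} \'A.~Castro, D.~Faraco, F.~Mengual, and M.~Solera, \emph{Unstable vortices, sharp non-uniqueness with forcing, and global smooth solutions for the SQG equation}, arXiv:2502.10274.

\bibitem{Choi} H.~Choi, \emph{Nonuniqueness of solutions to 2D incompressible Euler equations with unbounded vorticity}, arXiv:2610.37653.

\bibitem{CMT} P.~Constantin, A.~J. Majda, and E.~Tabak, \emph{Formation of strong fronts in the 2-D quasigeostrophic thermal active scalar}, Nonlinearity \textbf{7} (1994), 1495--1533.

\bibitem{DGR} M.~Dai, V.~Giri, and R.-O. Radu, \emph{An Onsager-type theorem for SQG}, preprint, 2024.

\bibitem{DP} M.~Dai and Q.~Peng, \emph{Non-unique weak solutions of forced SQG}, arXiv:2310.13537.

\bibitem{DM} M.~Dolce and G.~Mescolini, \emph{Self-similar instability and forced nonuniqueness: an application to the 2D Euler equations}, arXiv:2411.18452.

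\bibitem{FK} N.~Filonov and P.~Khodunov, \emph{Non-uniqueness of Leray--Hopf solutions for a dyadic model}, arXiv:2004.01074.

\bibitem{FS} S.~Friedlander and R.~Shvydkoy, \emph{The unstable spectrum of the surface quasi-geostrophic equation}, J. Math. Fluid Mech. \textbf{7} (2005), S81--S93.

\bibitem{G} K.~K. Golovkin, \emph{Nonuniqueness of the solutions of certain boundary problems for the equations of hydromechanics}, USSR Comput. Math. Math. Phys. \textbf{4} (1964).

\bibitem{HQSZ} T.~Y. Hou, X.~Qin, P.~Song, and W.~Zhang, \emph{A viscous cascade construction of nonunique Leray--Hopf solutions to the unforced 3D Navier--Stokes equations}, arXiv:2611.06117.

\bibitem{IL} P.~Isett and S.-Z. Looi, \emph{A proof of Onsager's conjecture for the SQG equation}, preprint, 2024.

\bibitem{LZ} Z.~Lin and C.~Zeng, \emph{Instability, index theorem, and exponential trichotomy for linear Hamiltonian PDEs}, Mem. Amer. Math. Soc. \textbf{275} (2022).

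\bibitem{MenSol} F.~Mengual and M.~Solera, \emph{Sharp nonuniqueness for the forced 2D Navier--Stokes and dissipative SQG equations}, arXiv:2601.00331.

\bibitem{MesSin} L.~D. Meshalkin and Ya.~G. Sinai, \emph{Investigation of the stability of a stationary solution of a system of equations for the plane movement of an incompressible viscous liquid}, J. Appl. Math. Mech. \textbf{25} (1961), 1700--1705.

\bibitem{V} M.~Vishik, \emph{Instability and non-uniqueness in the Cauchy problem for the Euler equations of an ideal incompressible fluid}, Parts I and II, arXiv:1805.09426 and arXiv:1805.09440.

\end{thebibliography}

\end{document}
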